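\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sparsifying graphs by local complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We ask how few edges a graph can be left with after a sequence of local complementations.
We show that an $n$-vertex graph of bounded linear rank-width can be left with $O(n)$ edges, and a graph of bounded rank-width with $O(n^{2-\varepsilon})$ edges.
On the other hand, some graphs of rank-width one always keep $\Omega(n^{1.21})$ edges, and some circle graphs always keep $\Omega(n^2)$.
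Together with two structure theorems, these bounds divide the vertex-minor-closed classes into three regimes.
Such a class can be sparsified to linearly many edges exactly when its linear rank-width is bounded, and to subquadratically many exactly when its rank-width is bounded.
\end{abstract}

\section{Introduction}
Let $G$ be a simple graph with $n$ vertices. A \emph{local complementation} at a vertex $v$ replaces the subgraph induced on the neighbors of $v$ by its complement. Two graphs are \emph{locally equivalent} if a sequence of these operations turns one into the other. We write $\mu(G)$ for the least number of edges of a graph locally equivalent to $G$.

This quantity arises in quantum information. Locally equivalent graphs describe the same graph state up to single-qubit Clifford gates~\cite{VDD}, so $\mu(G)$ is the number of controlled-$Z$ gates needed to prepare the state with one round of such gates followed by single-qubit Clifford gates. Cabello et al.~\cite{CDLP} computed $\mu$ for graphs with up to twelve vertices, and Sharma et al.~\cite{SGBRH} gave exact and heuristic methods for larger graphs. A counting argument shows that $\mu(G)=\Omega(n^2)$ for almost all graphs, while a complete graph is locally equivalent to a star.

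It is therefore natural to ask which classes of graphs can be sparsified. McCarty~\cite{McC} raised the corresponding question for binary matroids, where one minimizes the number of ones in an echelon representation. For a graphic matroid this amounts to finding a low-stretch spanning tree. Grids~\cite{AKPW,KKLS} and series-parallel graphs~\cite{GNRS} can force $\Omega(n\log n)$ ones, while $O(n)$ suffice for bounded cutwidth~\cite{BCEMN}.

For local complementation, the general upper bounds that we know of allow additional resources. If vertices may be added, a graph of bounded rank-width can be obtained from one of bounded treewidth~\cite{KO}. If edge insertions and deletions may be interleaved with local complementations, then $O(n)$ of them build any graph of bounded rank-width~\cite{KMY}, and $O(n\log n)$ build any circle graph~\cite{DJ}. These results do not bound $\mu$, which turns out to behave quite differently. Our results are as follows.
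\begin{itemize}
\item A graph of linear rank-width $k$ has $\mu(G)=O_k(n)$ (Theorem~\ref{thm:linear}).
\item A graph of rank-width $k$ has $\mu(G)=O_k(n^{2-\varepsilon})$, where $\varepsilon=\Omega(4^{-k})$ (Theorem~\ref{thm:rank}).
\item There are graphs of rank-width one with $\mu(G)=\Omega(n^{1.21})$ (Theorem~\ref{thm:dh}).
\item In a vertex-minor-closed class, $\mu=O(n)$ if and only if the linear rank-width is bounded, and $\mu=o(n^2)$ if and only if the rank-width is bounded (Corollary~\ref{cor:classes}).
\end{itemize}
The two ``only if'' statements use the structure theorems quoted in Section~\ref{sec:width}, one of which is a recent preprint. The other results are independent of them. We do not optimize the dependence on $k$.

Our main tool is a weighted version of $\mu$ in which a vertex can be eliminated by handing its weight to other vertices. Each round of eliminations may multiply the total cost by a constant, so we can afford only boundedly many rounds. We arrange that every round lowers the cut-rank of a linear layout by one. Charging against a connectivity parameter that can drop only boundedly often is a technique found in the work of Borradaile et al.~\cite{BCEMN} on spanning trees, and in Simon's factorization forests~\cite{Simon}.

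\section{Preliminaries}

\subsection{Vertex-minors and pivots}
A \emph{vertex-minor} of $G$ is an induced subgraph of a graph locally equivalent to $G$. The \emph{pivot} on an edge $ab$ is the sequence of local complementations at $a$, $b$ and $a$. To describe its effect, divide the other neighbors of $a$ and $b$ into those adjacent to $a$ only, to $b$ only, and to both. The pivot toggles every pair of vertices from two different classes and exchanges the names of $a$ and $b$~\cite{Oum}.

\subsection{Rank-width and linear rank-width}\label{sec:width}
The \emph{cut-rank} $\rho(A)$ of a vertex set $A$ is the rank over $\F_2$ of the adjacency matrix between $A$ and its complement. It is symmetric, submodular, and invariant under local complementation. A graph has \emph{linear rank-width} at most $k$ if its vertices can be ordered so that every prefix has cut-rank at most $k$. It has \emph{rank-width} at most $k$ if its vertices are the leaves of a tree of maximum degree three in which every edge defines a cut of rank at most $k$.

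A \emph{circle graph} is the intersection graph of a set of chords of a circle. The next two theorems are used only in Corollary~\ref{cor:classes}. The second was conjectured by Kant\'e and Kwon~\cite{KK}.

\begin{theorem}[\cite{GKMW}]\label{thm:grid}
A vertex-minor-closed class of unbounded rank-width contains all circle graphs.
\end{theorem}

\begin{theorem}[\cite{Forest}]\label{thm:forest}
A vertex-minor-closed class of unbounded linear rank-width contains all forests.
\end{theorem}

\subsection{Isotropic systems}
Let $\K=\F_2^2$, with the bilinear form $\omega$ that equals $1$ exactly on pairs of distinct nonzero elements. For a vertex set $X$, extend $\omega$ to $\K^X$ by summing over the coordinates. An \emph{isotropic system} is a subspace $L\subseteq\K^X$ with $L=L^\perp$; its dimension is $|X|$. We call its elements \emph{stabilizers}, and $L_A$ denotes the space of those supported in $A$. We write $y|_A$ for the vector that agrees with $y$ on $A$ and is zero elsewhere.

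A \emph{letter at $v$} is one of the three vectors with support $\{v\}$. A \emph{transversal} $z$ of a set $C$ is a choice of a letter $z_v$ at each $v\in C$. A vector is orthogonal to all these letters exactly when its restriction to $C$ lies in $\spn z$. Let $L^z$ be the space of stabilizers with this property. The \emph{minor} $L/z$ is the projection of $L^z$ to $X\setminus C$.

A transversal $z$ of $X$ is a \emph{basis} if $L\cap\spn z=0$. In that case, for each $v$ there is a unique stabilizer $k_v$ such that $\omega(k_v,z_u)=1$ exactly when $u=v$. The \emph{fundamental graph} of $z$ joins each $v$ to the other vertices in the support of $k_v$. We use the following facts, due to Bouchet~\cite{Bou87,Bou88} and Oum~\cite{Oum}.
\begin{enumerate}
\item[(F1)] The fundamental graphs of an isotropic system form a nonempty local equivalence class, and every class arises in this way.
\item[(F2)] Their cut-rank is $\rho_L(A)=|A|-\dim L_A$.
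\item[(F3)] Minors are isotropic systems, minors on disjoint sets commute, and $\rho_{L/z}(A\setminus C)\le\rho_L(A)$.
\item[(F4)] (Oum's linking theorem.) If $A$ and $C$ are disjoint, then the minimum of $\rho_L(A\cup C')$ over $C'\subseteq C$ equals the maximum of $\rho_{L/z}(A)$ over the transversals $z$ of $C$.
\end{enumerate}

\section{Sparse graphs from eliminations}\label{sec:elim}

Give each letter $a$ a positive weight $w(a)$. The \emph{length} of a vector $y$ and the \emph{energy} of a vertex $v$ are
\[
|y|=\sum_{a:\ \omega(a,y)=1}w(a),\qquad e(v)=\sum_{a\text{ at }v}w(a)\,|a|.
\]
Length is additive over coordinates. The energy of a set is the sum of the energies of its vertices. At each vertex $v$ fix a letter of least length, call it the \emph{short} letter, and let $m_v$ be its length. If the weights at $v$ are $w_1\ge w_2\ge w_3$, then $m_v=w_2+w_3$, every letter at $v$ has length at most $2w_1$, and $e(v)\ge 2w_1m_v$. Hence
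\begin{equation}\label{eq:short}
m_v\,|a|\le e(v)\qquad\text{for every letter $a$ at $v$.}
\end{equation}

For a basis $z$, let $\pi$ be the projection onto $\spn z$ along $L$, and put
\[
\cost(z)=\sum_a w(a)\,|\pi(a)|,\qquad \opt(L,w)=\min_z\cost(z).
\]
Suppose all weights are $1/2$. Then the length of a vector is the size of its support, and $e(X)=3n/2$. For the two letters $a\ne z_v$ at $v$ we have $\pi(a)=a+k_v$, whose length is at least the degree of $v$. So for these weights every fundamental graph $G$ of $L$ satisfies
\begin{equation}\label{eq:mu}
2\mu(G)\le\opt(L,w).
\end{equation}

We say that $(L,w)$ \emph{reduces} to $(L',w')$ at \emph{price} $p$ if $\opt(L,w)\le\opt(L',w')+p$ and the total energy grows by at most $p$. The prices of successive reductions add. Raising weights is a reduction whose price is the growth in energy. The only other reduction we need is the following one, which we call \emph{eliminating} $C$.

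\begin{lemma}\label{lem:elim}
Let $z$ be a transversal of $C$, and let $t_v=|z_v|$. For each $v\in C$ let $s_v$ be a stabilizer such that, for $u\in C$, $\omega(s_v,z_u)=1$ exactly when $u=v$. Define $w'$ by adding $t_v$ to the weight of every letter of $s_v$ outside $C$, for each $v\in C$. Then $(L,w)$ reduces to $(L/z,w')$ at price
\[
2\sum_{v\in C}t_v|s_v|+\sum_{v,v'\in C}t_vt_{v'}\chi(v,v'),
\]
where $\chi(v,v')$ counts the vertices outside $C$ at which $s_v$ and $s_{v'}$ are nonzero and different.
\end{lemma}
\begin{proof}
The bound on the energy follows by expanding its definition.

Let $z'$ be an optimal basis of $L/z$. A stabilizer in $\spn(z\cup z')$ projects into $(L/z)\cap\spn z'=0$, so it lies in $\spn z$. Being orthogonal to every $s_v$, it is zero. Thus $z\cup z'$ is a basis of $L$. Let $\pi$ and $\pi'$ be the projections for $z\cup z'$ and for $z'$.

For a letter $a$ put $\bar a=a+\sum_{v\in C}\omega(a,z_v)s_v$. Then $\bar a|_C\in\spn z$ and $\pi(\bar a)=\pi(a)$. Let $a'$ be the part of $\bar a$ outside $C$. Since $\bar a+\pi(a)\in L^z$, the part of $\pi(a)$ outside $C$ is $\pi'(a')$. For letters $a$ and $b$, both $a+\pi(a)$ and $b+\bar b$ are stabilizers, so
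\[
\omega(\pi(a),b)=\omega(\pi(a),\bar b)+\omega(\pi(a),b+\bar b)=\omega(\pi'(a'),b')+\omega(a,b+\bar b).
\]
The cost of $z\cup z'$ is the sum of $w(a)w(b)$ over the pairs for which the left side is $1$. The pairs with $\omega(a,b+\bar b)=1$ contribute $\sum_v t_v|s_v|$. If instead $\omega(\pi'(a'),b')=1$, then $\omega(\pi'(c),d)=1$ for some letter $c$ of $a'$ and some letter $d$ of $b'$. The total weight of the letters $a$ for which $a'$ contains $c$ is $w'(c)$. So these pairs contribute at most $\cost(z')$.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $P$ be a set of at most $b$ vertices. At price $O_b(e(P))$ we can eliminate vertices of $P$ until no nonzero stabilizer is supported in what remains of $P$. This changes neither the weights outside $P$ nor the space of stabilizers supported outside $P$.
\end{lemma}
\begin{proof}
Let $0\ne s\in L_P$, and let $a$ be its longest letter, at $v$ say. Choose $z_v\ne a$ so that one of $a,z_v$ is the short letter. By (\ref{eq:short}), $|z_v||s|\le b\,e(v)$, so $s$ eliminates $v$ at price at most $2b\,e(P)$. A stabilizer of the minor that is supported outside $P$ comes from some $s'\in L$ with $s'|_P\in\{0,z_v\}$, and $\omega(s,s')=0$ forces $s'|_P=0$. Repeat this at most $b$ times.
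\end{proof}

\section{Bounded linear rank-width}\label{sec:linear}

A \emph{$(j,b)$-layout} of an isotropic system is an ordered partition of its vertices into \emph{pieces} of size at most $b$, such that the union of any initial sequence of pieces has cut-rank at most $j$. This section shows how to lower $j$ by one at a price proportional to the energy.

Until Section~\ref{sec:induction} we fix $j\ge1$ and a $(j,b)$-layout in which $L_P=0$ for every piece $P$. Implicit constants depend only on $j$. We use the parameters
\[
T=2^{4^j}(16^j+2),\qquad Q=32\cdot4^jT,\qquad \kappa=(T+1)Q,\qquad \Lambda=4\kappa^2.
\]

\subsection{Transparent transversals}

The \emph{state space} of a cut $(A,X\setminus A)$ is $L/(L_A+L_{X\setminus A})$. By (F2) its dimension is $2\rho(A)$. The \emph{state} of a stabilizer $s$ is its class in this space, and it is zero exactly when $s|_A\in L$. The formula $\langle s,s'\rangle=\omega(s|_A,s'|_A)$ defines an alternating form on states. If $s$ and $s'$ have the same state, then they can be \emph{glued}: the vector $s|_A+s'|_{X\setminus A}$ is a stabilizer.

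Let $P$ be a piece, and let $X^-$ and $X^+$ be the sets of vertices before and after it. Every stabilizer has a \emph{left state} at the cut before $P$ and a \emph{right state} at the cut after $P$. If both vanish, then its restriction to $P$ lies in $L_P$ and is zero. A transversal $z$ of $P$ is \emph{transparent} if $\rho_{L/z}(X^-)=j$. The piece is \emph{blocked} if it has no transparent transversal. Let $Y=\{s|_P: s\in L_{P\cup X^+}\}$.

\begin{lemma}\label{lem:transparent}
Let $z$ be a transparent transversal of $P$. Then (1) the two state maps on $L^z$ are surjective and have the same kernel, so they identify the two state spaces together with their forms, and (2) a transversal $z'$ of $P$ is transparent if and only if $Y\cap\spn z'=0$.
\end{lemma}
\begin{proof}
Since $L_P=0$, the projection from $L^z$ to $L/z$ is an isomorphism. So $N=(L^z)_{X^-\cup P}+(L^z)_{P\cup X^+}$ has codimension $2j$ in $L^z$. The kernel of the left state map on $L^z$ is $L_{X^-}+(L^z)_{P\cup X^+}$. It is contained in $N$ and has codimension at most $2\rho(X^-)\le2j$. Hence it equals $N$, the map is surjective, and $\rho(X^-)=j$. The same holds on the right. The forms agree because $\omega$ vanishes on $\spn z$.

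If $z'$ is transparent and $s\in L^{z'}$ vanishes on $X^-$, then both its states are zero by (1), so $s|_P=0$. Conversely, if $Y\cap\spn z'=0$, then $(L/z')_{X^+}=L_{X^+}$, and so $\rho_{L/z'}(X^+)=\rho_L(X^+)=j$.
\end{proof}

Let $z$ be transparent and let $u\in P$. Since $L\cap\spn z=0$, some stabilizer $s$ has $\omega(s,z_u)=1$ and is orthogonal to the other letters of $z$. By adding an element of $L^z$ we can make its left state zero, and then make it vanish on $X^-$. Put $y_u=s|_P$. By Lemma~\ref{lem:transparent}(2), $y_u$ is unique, and these vectors form a linear basis of $Y$. We define three things from $y_u$.
\begin{itemize}
\item The letter $x_u\ne z_u$ is the letter of $y_u$ at $u$.
\item For $v\ne u$ in $P$, we put $c(u,v)=1$ if $y_u$ has the letter $z_v$, and $c(u,v)=0$ if it vanishes at $v$.
\item The \emph{type} $\sigma_u$ of $u$ is the right state of $s$.
\end{itemize}
The types in one piece are linearly independent because $L_P=0$. In particular they are distinct, and $|P|\le2j$. Evaluating the form at the right cut gives
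\begin{equation}\label{eq:c}
\langle\sigma_u,\sigma_v\rangle=c(u,v)+c(v,u).
\end{equation}
In the same way, an element of $L^z$ with state $\sigma$ has the letter $z_u$ exactly when $\langle\sigma,\sigma_u\rangle=1$.

In each piece that is not blocked we choose $z$ greedily. Go through the vertices in increasing order of $m_v$. \emph{Accept} a vertex if its short letter and those of the previously accepted vertices extend to a transparent transversal, and \emph{reject} it otherwise. Let $z$ be a transparent transversal that contains all the accepted letters. We call $t_v=|z_v|$ the \emph{mass} of $v$, and write $t(A)$ for the mass of a set.

\begin{lemma}\label{lem:greedy}
If $u$ is rejected, then $x_u$ is its short letter. Every $u\in P$ has $t_u|x_u|\le e(P)$. If $c(u,v)=c(v,u)=1$, then $t_ut_v\le e(P)$.
\end{lemma}
\begin{proof}
If $u$ is rejected, then replacing $z_u$ by the short letter gives a transversal whose span contains a nonzero element of $Y$. This element can only be $y_u$, which proves the first claim. So one of $z_u,x_u$ is always short, and (\ref{eq:short}) gives the second claim.

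For the third, suppose that $u$ is considered before $v$. Replace $z_u,z_v$ by $x_u,x_v$. The span of the new transversal contains none of $y_u$, $y_v$ and $y_u+y_v$, so the transversal is transparent. If $u$ had been rejected, this would contradict the first claim and the greedy rule. Hence $t_ut_v=m_ut_v\le m_vt_v\le e(v)$.
\end{proof}

\subsection{Links and tame intervals}

A \emph{run} is a maximal interval of pieces that are not blocked. Within a run we identify all the state spaces, so there are fewer than $4^j$ types. For vertices with $\langle\sigma_u,\sigma_v\rangle=1$, write $u\prec v$ if $u$ is in an earlier piece than $v$, or if they share a piece and $c(u,v)=1$. By (\ref{eq:c}), for any two types with $\langle\alpha,\beta\rangle=1$ this relation and the order of the pieces arrange the vertices of those types in one linear order.

Let $g$ and $g'$ have the same type $\alpha$, with $g$ in the earlier piece. Take a stabilizer that vanishes before the piece of $g$ and equals $y_g$ on it. Glue it, piece by piece, to elements of $L^z$ with state $\alpha$. On the piece of $g'$ add $y_{g'}$, which returns the state to zero, and continue with the zero vector. We call the resulting stabilizer the \emph{link} $s(g,g')=s(g',g)$. It has the letters $x_g$ and $x_{g'}$ at its ends. Its other letters are the $z_v$ for which either
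\begin{itemize}
\item $\langle\alpha,\sigma_v\rangle=1$ and $g\prec v\prec g'$, or
\item $v$ shares a piece with an end $h\in\{g,g'\}$ and $c(h,v)=c(v,h)=1$.
\end{itemize}
Let $d(g,g')$ be the total mass of the vertices of the first kind. For $g$ in the piece $P$ put $\ell_g=e(P)/t_g$. Lemma~\ref{lem:greedy} gives
\begin{equation}\label{eq:link}
|s(g,g')|\le 2j(\ell_g+\ell_{g'})+d(g,g').
\end{equation}

A \emph{triple} $(A,B,A')$ consists of nonempty sets $A,A'$ of vertices of one type $\alpha$ and a nonempty set $B$ of vertices of one type $\beta$, such that $\langle\alpha,\beta\rangle=1$ and $A\prec B\prec A'$ elementwise. Its \emph{middle} is $B$, its \emph{range} is the least interval of pieces that contains it, and its \emph{value} is $t(B)\min\{t(A),t(A')\}$. A triple is a \emph{witness} if its value is at least $\Lambda$ times the energy of its range. An interval is \emph{tame} if it contains no witness. Single pieces and subintervals of tame intervals are tame.

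The next lemma is a dyadic argument of the kind used for weighted Hardy inequalities~\cite{Muck}.

\begin{lemma}\label{lem:hardy}
Let $J$ be tame and let $\langle\alpha,\beta\rangle=1$. For $v\in J$ of type $\beta$, let $\lambda(v)$ and $\lambda'(v)$ be the masses of type $\alpha$ in $J$ that precede and follow $v$. Then $\sum_v t_v\min\{\lambda(v),\lambda'(v)\}\le40\Lambda\,e(J)$.
\end{lemma}
\begin{proof}
Let $B_i$ consist of the $v$ with $2^i\le\lambda(v)<2^{i+1}$ and $\lambda(v)\le\lambda'(v)$. Suppose $B_i$ is nonempty. Let $A_i$ be the shortest sequence of vertices of type $\alpha$ just before $B_i$ that has mass at least $2^{i-1}$. Let $A_i'$ be the shortest such sequence just after $B_i$ that has mass at least $2^i$. The triple $(A_i,B_i,A_i')$ is not a witness, so its range $I_i$ satisfies $2^{i+1}t(B_i)\le4\Lambda\,e(I_i)$.

By minimality, the mass of type $\alpha$ up to and including the first vertex of $A_i$ exceeds $2^{i-1}$. The mass before the last vertex of $A_i'$ is less than $2^{i+2}$. So the triple follows every $B_h$ with $h\le i-2$ and precedes every $B_h$ with $h\ge i+2$. A piece has at most one vertex of type $\beta$, and therefore lies in at most five of the ranges $I_i$. Thus the vertices with $\lambda\le\lambda'$ contribute at most $20\Lambda\,e(J)$. The other vertices are symmetric.
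\end{proof}

\begin{lemma}\label{lem:compress}
Let $J$ be tame, and let $\tau_\alpha$ be its total mass of type $\alpha$. Using the letters of $z$ and stabilizers supported in $J$, we can eliminate all of $J$ except one vertex $o_\alpha$ of each type present, at price $O(e(J))$. The letter $x_{o_\alpha}$ gains weight $\tau_\alpha-t_{o_\alpha}$, and the mass of $o_\alpha$ becomes $\tau_\alpha$.

If every vertex of a given type $\beta$ in $J$ has mass at most $\tau_\beta/4^{j+1}$, we can also ensure that $o_\beta$ is the only vertex left in its piece.
\end{lemma}
\begin{proof}
Choose the $o_\alpha$ independently, with probability proportional to mass. Eliminate every other vertex $v$ with $s_v=s(v,o_{\sigma_v})$. The statements about weight and mass follow from the description of links.

Fix $\alpha$. Its vertices lie in different pieces, so $\tau_\alpha\,\mathbb E[\ell_{o_\alpha}]=\sum_{\sigma_v=\alpha}t_v\ell_v\le e(J)$. Moreover,
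\[
\mathbb E\sum_{\sigma_v=\alpha}t_v\,d(v,o_\alpha)=\sum_{u:\ \langle\alpha,\sigma_u\rangle=1}t_u\frac{2\lambda(u)\lambda'(u)}{\tau_\alpha}=O(e(J))
\]
by Lemma~\ref{lem:hardy}. So (\ref{eq:link}) gives $\mathbb E\sum_vt_v|s_v|=O(e(J))$.

Two of our links have different letters at $o_\alpha$ only if one of them has type $\alpha$, and the other has a different type and contains $z_{o_\alpha}$. The second sum in Lemma~\ref{lem:elim} is therefore at most
\[
2\sum_v t_v\sum_{\alpha\ne\sigma_v}\tau_\alpha\,\mathbf 1[s_v\text{ contains }z_{o_\alpha}].
\]
Given $s_v$, the inner sum has expectation at most $|s_v|$. So the expected price is $O(e(J))$, and with probability at least $1/2$ the price is at most twice its expectation. Under the additional hypothesis, $o_\beta$ shares a piece with another chosen vertex with probability at most $1/4$.
\end{proof}

We call this operation \emph{compressing} $J$. Consider a link whose ends lie outside $J$. It remains a stabilizer after $J$ is compressed, and its length does not change, because for each type it contains either all or none of the letters $z_v$ of that type in $J$.

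\subsection{Blocking a piece}

A \emph{window} is an interval that is not tame but becomes tame when its last piece is removed. We now show that enough windows in a row allow us to block a piece cheaply.

\begin{lemma}\label{lem:block}
Let $R$ be the union of $T$ consecutive windows of a run. At price $O(e(R))$, using only stabilizers supported in $R$ and changing only weights in $R$, we can reduce $R$ to $O(1)$ vertices so that one of its pieces, possibly now empty, is blocked.
\end{lemma}
\begin{proof}
By scaling we may assume $e(R)=1$. Choose a witness in each window. Multiply the weights in its range by a common factor, so that the range has energy $1$. This has price at most $T$ and preserves the greedy choices. Now $e(R)\le T+1$, the interval $R$ is a union of at most $4T$ tame intervals, and the chosen witnesses have value at least $\Lambda$. Call any triple of value at least $\Lambda$ \emph{strong}.

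\emph{Strong triples with a heavy middle.} An interval that contains more than $16^j$ of the chosen witnesses contains a strong triple whose middle has mass at least $\sqrt\Lambda$. To see this, take two of the witnesses with the same types, $(A_1,B_1,A_1')$ before $(A_2,B_2,A_2')$. If neither middle is heavy enough, then $A_1'$ and $A_2$ are. If $t(B_1)\le t(B_2)$ then $(B_1,A_1',B_2)$ is strong, and otherwise $(B_1,A_2,B_2)$ is strong.

We proceed in stages $i=0,1,\dots$, with nested intervals $R=R_0\supseteq R_1\supseteq\cdots$. Each stage either finishes the proof or \emph{marks} a new type, so $i<4^j$. The interval $R_i$ will contain at least $(T+1)/2^i-1>16^j$ of the chosen witnesses. Let $M_i\ge\sqrt\Lambda$ be the largest mass of the middle of a strong triple in $R_i$.

Suppose $g$ and $g'$ are vertices of $R_i$ of the same type, with $g$ first. Suppose also that $R_i$ has mass at least $m$ of this type at or before $g$, and at least $m$ at or after $g'$. The vertices of any one type that are counted by $d(g,g')$ form the middle of a triple whose outer sets have mass at least $m$. Whether or not that triple is strong, we obtain
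\begin{equation}\label{eq:through}
d(g,g')\le4^j\max\{M_i,\Lambda/m\}.
\end{equation}

At stage $i$ write $M=M_i$, and take a strong triple $(A,B,A')$ in $R_i$ with $t(B)=M$. Its outer sets have mass at least $\Lambda/M$. We will use the following observation.
\begin{quote}
$(*)$ Any subsets of $A$ and $A'$ of mass at least $\Lambda/(2M)$ contain vertices $g$ and $g'$, respectively, with $|s(g,g')|=O(M)$.
\end{quote}
Indeed, the vertices at or after the weighted median of the first subset carry at least half of its mass. Since $\sum t_g\ell_g\le e(R)$ over these vertices, one of them has $\ell_g=O(M)$. Choose $g'$ symmetrically, and apply (\ref{eq:link}) and (\ref{eq:through}) with $m=\Lambda/(4M)$.

\emph{Case 1: every vertex of $B$ has mass at most $M/Q$.} Let $\beta$ be the type of $B$. By maximality, $B$ contains every vertex of type $\beta$ between $A$ and $A'$. The pieces strictly between the first and last vertices of $B$ hold mass at least $M/2$ of $B$. So they include a tame interval $J$ with $\tau_\beta\ge M/(8T)$, and every vertex of type $\beta$ in $J$ has mass at most $\tau_\beta/4^{j+1}$.

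Take $s=s(g,g')$ from $(*)$. Its ends lie on opposite sides of $J$. Leave the pieces of $g$ and $g'$ untouched. Divide the rest of $R$ into $O(1)$ tame intervals, one of which is $J$, and compress them so that $o=o_\beta\in J$ is alone in its piece. The energy of $R$ is still $O(1)$, and $x_o$ now has weight $\Omega(M)$. Hence $|x_o|=O(1/M)$. Since $s$ contains $z_o$ and has length $O(M)$, it eliminates $o$ with the letter $x_o$ at price $O(1)$. The letters used to eliminate this piece have $y_o$ in their span. By Lemma~\ref{lem:transparent}(2) and (F3), the piece is now blocked.

\emph{Case 2: some $u\in B$ has $t_u>M/Q$.} Then $t_u^2>T+1\ge e(u)$, so by (\ref{eq:short}) the vertex $u$ was rejected. Thus $|x_u|=m_u\le e(u)/t_u\le\kappa/M$. Let $P$ be the piece of $u$, and let $D\subseteq P$ be the set of vertices accepted before $u$. Then
\[
t_v=m_v\le m_u\le\kappa/M\qquad\text{for all }v\in D.
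\]
By the greedy rule and (F3), eliminating $D$ with the letters of $z$ and $u$ with the letter $x_u$ blocks $P$. To eliminate $D$ we need a link for each of its vertices.

Suppose some $v\in D$ has an unmarked type and has the largest mass of its type in $R_i$. We mark this type, and record $v_i=v$. Let $R_{i+1}$ be the side of $P$ in $R_i$ that contains more of the chosen witnesses, and go to the next stage.

Otherwise every $v\in D$ has a partner $v^*\notin P$ of the same type, defined as follows. If the type is unmarked, put $h=i$ and let $v^*$ be a heaviest vertex of that type in $R_i$. If it was marked at stage $h<i$, let $v^*=v_h$. In both cases $v,v^*\in R_h$, $t_v\le t_{v^*}$ and $t_v\le\kappa/M_h$. Applying (\ref{eq:link}), and (\ref{eq:through}) in $R_h$ with $m=t_v$, gives
\[
t_v\,|s(v,v^*)|\le4j(T+1)+4^j\max\{\kappa,\Lambda\}=O(1).
\]
Each of $A$ and $A'$ has at most one vertex in $D$. Since $\kappa\le\Lambda/2$, observation $(*)$ gives a link $s=s(g,g')$ of length $O(M)$ that contains $z_u$ and has no end in $D$.

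Leave the pieces of $u$, $g$, $g'$ and the partners untouched, and compress the $O(1)$ tame intervals that make up the rest of $R$. Only $O(1)$ vertices remain. Eliminate $D$ with the links $s(v,v^*)$. This has price $O(1)$ and adds $O(1/M)$ to each weight. Afterwards $s$ is still a stabilizer of length $O(M)$, and $|x_u|=O(1/M)$. So $s$ eliminates $u$ with the letter $x_u$ at price $O(1)$.
\end{proof}

\subsection{The induction}\label{sec:induction}

\begin{theorem}\label{thm:linear}
For every $k$ there is a constant $C_k$ such that every $n$-vertex graph of linear rank-width at most $k$ has $\mu(G)\le C_kn$.
\end{theorem}
\begin{proof}
We show by induction on $j$ that a weighted isotropic system with a $(j,b)$-layout has $\opt(L,w)=O_{j,b}(e(X))$. By (F1) and (\ref{eq:mu}), the theorem is the case $j=k$, $b=1$.

First apply Lemma~\ref{lem:clean} to every piece. If $j=0$, then every piece has cut-rank zero, so by (F2) no vertex remains.

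Let $j\ge1$. Scan each run from the left and cut off windows until the remainder is tame. Group the windows, $T$ at a time, into \emph{full regions}. What is left of the run is one further region, which is a union of at most $2T$ tame intervals. Apply Lemma~\ref{lem:block} to each full region, and compress the tame intervals of the other regions. A stabilizer supported in one region survives eliminations in the others. So all these reductions can be carried out together, at total price $O_{j,b}(e(X))$.

By (F3), blocked pieces stay blocked. By (F4), each blocked piece can be split in two so that the cut between its parts has rank at most $j-1$. Between two consecutive such cuts there are parts of at most two blocked pieces and two regions, and hence $O_{j,b}(1)$ vertices. These cuts define a $(j-1,O_{j,b}(1))$-layout, to which the induction hypothesis applies.
\end{proof}

\section{Bounded rank-width}\label{sec:rank}

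For rank-width a linear bound is impossible, as Section~\ref{sec:lower} shows. We obtain a polynomial saving from an extremal choice of vertex weights.

Fix a local equivalence class of graphs of rank-width at most $k$ on a set $V$ of $n$ vertices. Put $\eta=2^{-14}4^{-k}$ and $\gamma=\eta/80$. Let $\theta\le1$ be a power of two, and let $D\ge\max\{32/\theta,\,640\cdot4^k\}$. A \emph{labeling} gives each vertex $v$ a power of two $x_v\ge\theta$, and $x(S)$ denotes the sum of the labels in $S$. An edge $uv$ is \emph{free} if $x_ux_v\ge1$, \emph{tight} if $x_ux_v=1$, and \emph{paid} if $x_ux_v<1$. If there are $p$ paid edges, then the graph has at most $x(V)^2+p$ edges. Let $f(D)$ be the minimum of $x(V)+p/D$ over all graphs in the class and all labelings.

\begin{lemma}\label{lem:potential}
Every minimizer satisfies $x(V)\le12\theta n$ or $p\ge\gamma D\,x(V)$.
\end{lemma}
\begin{proof}
Suppose that neither holds. Call $v$ \emph{bad} if it has more than $\eta Dx_v$ paid edges, and \emph{good} otherwise. The bad vertices have total label at most $2p/(\eta D)\le x(V)/40$.

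\emph{Many vertices have many good tight neighbors.} Call $v$ \emph{light} if $x_v\le1$. Halving all labels above $1$ and doubling all labels below $1$ keeps every free edge free. By minimality, the light vertices therefore have total label at least $x(V)/3$.

Consider the good light vertices with $x_v>\theta$. Let $U$ consist of those that have at least $Dx_v/4$ tight edges to good vertices, and let $H$ consist of the rest. Halve the labels in $H$ and double the labels of bad vertices. This creates at most $Dx(H)/4$ paid edges, so minimality gives $x(H)/4\le x(V)/40$. Hence
\[
x(U)\ge\Bigl(\frac13-\frac1{12}-\frac1{40}-\frac1{10}\Bigr)x(V)=\frac{x(V)}8 .
\]
It follows that for some label $\xi\le1$ the sets $U_\xi=\{v\in U:x_v=\xi\}$ and $J=\{v:x_v=1/\xi\}$ satisfy $U_\xi\ne\emptyset$ and $x(U_\xi)\ge x(J)/8$. Then $|U_\xi|\ge|J|/(8\xi^2)$ and $|J|\ge D\xi/4$.

\emph{Many of them are almost twins.} Put $h=D\xi/8$, and root the decomposition tree at an internal node. Repeatedly mark a lowest node that has more than $h$ leaves from $J$ below it, not counting leaves below earlier marks. Then close the set of marks under least common ancestors. There are at most $2|J|/h$ marks. Deleting them leaves at most $5|J|/h$ components, each attached by at most two edges. The leaves of each component form a set with cut-rank at most $2k$ and with at most $h$ vertices of $J$.

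The vertices of such a set have at most $4^k$ different neighborhoods outside it. So one of the sets, $S$, contains a subset $A\subseteq U_\xi$ whose vertices all have the same neighbors outside $S$, with
\[
|A|\ge\frac{|U_\xi|\,h}{5\cdot4^k|J|}\ge\frac{D}{320\cdot4^k\xi}\ge2 .
\]
Fix $a\in A$. Since $D\xi/4>h$, there is a tight edge $ab$ with $b$ good and $b\notin S$. The vertex $b$ is adjacent to all of $A$.

\emph{An improvement.} Raise the labels of the neighbors of $a$ to at least $1/\xi$, and those of the neighbors of $b$ to at least $\xi$. Only ends of paid edges at $a$ or $b$ are affected, so $x(V)$ grows by at most $2\eta D$.

If at least half of $A\setminus\{a\}$ is adjacent to $a$, let $A_0$ be that part and complement locally at $a$. Otherwise let $A_0$ be the part that is not adjacent to $a$, pivot on $ab$, and exchange the labels of $a$ and $b$. In both cases all new edges are free. Afterwards the neighborhood of each $a'\in A_0$ is contained in $\{a,b\}\cup(N(a)\mathbin\triangle N(a'))$, where $N$ refers to the old graph.

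Now give every vertex of $A_0$ the label $\xi/2\ge\theta$. Consider a paid edge $a'v$ with $a'\in A_0$ and $v\notin\{a,b\}$. The original label of $v$ was at most $1/\xi$. So either $v\in J\cap S$, or $v$ was joined to $a$ or $a'$ by a paid edge. Thus $a'$ has at most $2+D\xi/8+2\eta D\xi\le D\xi/4$ paid edges. Since $|A_0|\ge|A|/4$, the objective has decreased by at least
\[
|A_0|\Bigl(\frac\xi2-\frac\xi4\Bigr)-2\eta D\ge\frac{D}{5120\cdot4^k}-2\eta D>0 ,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:rank}
Every $n$-vertex graph of rank-width at most $k$ has $\mu(G)=O_k(n^{2-\varepsilon})$, where $\varepsilon=\Omega(4^{-k})$.
\end{theorem}
\begin{proof}
Assume that $n$ is large in terms of $k$. Choose $\theta$ with $n^{-1/4}\le\theta<2n^{-1/4}$, and let $D$ run through the powers of two between $32n^{1/4}$ and $n^{1/2}$. The constant labeling $1$ shows that $f(D)\le n$, so every minimizer has $p\le n^{3/2}$. If one of these minimizers has $x(V)\le12\theta n$, then its graph has $O(n^{3/2})$ edges.

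Otherwise Lemma~\ref{lem:potential} gives $f(2D)\le x(V)+p/(2D)\le(1-\gamma/4)f(D)$ at every step. There are $\frac14\log_2n-O(1)$ steps, so the last minimizer has $x(V)=O(n^{1-\gamma/16})$. Its graph has $O(n^{2-\gamma/8})$ edges.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Our first example joins two copies of a concatenated two-qubit repetition code. Codes of this kind, including the rate at which their distance grows, were studied by Sommers, Huse and Gullans~\cite{SHG}. Large distance forces a large complete bipartite subgraph in every fundamental graph.

\begin{theorem}\label{thm:dh}
Let $\lambda=1.521\ldots$ be the real root of $\lambda^3=\lambda+2$. For every $h\ge0$ there is a graph of rank-width one with $n=2^{h+1}$ vertices and $\mu(G)\ge\lambda^{2h-2}=\Omega(n^{1.21})$.
\end{theorem}
\begin{proof}
Write $\K=\{0,p,q,r\}$. Let $W\subseteq\K^3$ be spanned by $(r,r,0)$, $(r,0,p)$ and $(p,p,q)$. The form $\omega$ vanishes on $W$. The vectors of $W$ with a nonzero last coordinate are
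\[
(r,0,p),\ (0,r,p),\qquad (p,p,q),\ (q,q,q),\qquad (p,q,r),\ (q,p,r).
\]
Label the nodes of a complete binary tree of height $h$ by elements of $\K$. Call a labeling \emph{valid} if, at each internal node, the labels of its two children followed by its own label form a vector of $W$. By induction on $h$, the following statements hold. The valid labelings form a space of dimension $2^h+1$. They are determined by their leaves. The root takes all four values. Finally, for two valid labelings, $\omega$ has the same value on the leaves as on the root.

Take two such trees, with leaf sets $A$ and $B$. Let $L\subseteq\K^{A\cup B}$ consist of the pairs of valid labelings with equal root labels. Then $\dim L=n$ and $\omega$ vanishes on $L$, so $L$ is an isotropic system. If $S$ is the leaf set of a subtree, then $L_S$ consists of the valid labelings of that subtree with root label $0$. So $\rho(S)=1$ by (F2), and the fundamental graphs of $L$ have rank-width one.

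Let $d_p,d_q,d_r$ be the least numbers of nonzero leaves in valid labelings with root labels $p,q,r$. At height zero they all equal $1$. Adding a level transforms them by
\[
(d_p,d_q,d_r)\longmapsto\bigl(d_r,\ 2\min\{d_p,d_q\},\ d_p+d_q\bigr).
\]
This map is monotone and homogeneous, and it multiplies $(1,2/\lambda,\lambda)$ by $\lambda$. Hence at height $h$ all three numbers are at least $\lambda^{h-1}$.

Consider any fundamental graph of $L$. Since $\rho(A)=1$, its edges between $A$ and $B$ form a complete bipartite graph with nonempty sides $A_0$ and $B_0$. For $v\in B_0$, the vector $k_v|_A$ has support $A_0$ and lies in the span of the basis. So it is not a stabilizer, and its root label is nonzero. Therefore $|A_0|\ge\lambda^{h-1}$, and likewise $|B_0|\ge\lambda^{h-1}$. The theorem follows from (F1) and $2\log_2\lambda>1.21$.
\end{proof}

The next bound is the standard separator argument for crossing numbers~\cite{Leighton}, which we include for completeness.

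\begin{lemma}\label{lem:circle}
There are $n$-vertex circle graphs with $\mu(G)=\Omega(n^2)$.
\end{lemma}
\begin{proof}
Let $F$ be a $4$-regular expander on $n$ vertices; it has treewidth $\Omega(n)$. Write an Euler tour of $F$ around a circle, and join the two occurrences of each vertex by a chord. Let $G$ be the resulting circle graph. Local complementation at $v$ corresponds to reversing the tour between its two visits to $v$. So every graph locally equivalent to $G$ comes from an Euler tour of $F$.

Suppose such a graph has $m$ edges. Placing a vertex at every endpoint and every crossing of its chord diagram gives a planar graph with $2n+m$ vertices, which has treewidth $O(\sqrt{n+m})$. In a tree decomposition of this planar graph, replace each vertex by the one or two chords through it. The result is a tree decomposition of $F$. Hence $m=\Omega(n^2)$.
\end{proof}

For a class $\G$, let $\mu_\G(n)$ be the maximum of $\mu(G)$ over the members of $\G$ with at most $n$ vertices.

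\begin{corollary}\label{cor:classes}
Let $\G$ be a vertex-minor-closed class.
\begin{enumerate}
\item If $\G$ has bounded linear rank-width, then $\mu_\G(n)=O(n)$.
\item If $\G$ has bounded rank-width and unbounded linear rank-width, then $\mu_\G(n)=\Omega(n^{1.21})$ and $\mu_\G(n)=O(n^{2-\varepsilon})$ for some $\varepsilon>0$.
\item If $\G$ has unbounded rank-width, then $\mu_\G(n)=\Theta(n^2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bounds in the first two cases are Theorems~\ref{thm:linear} and~\ref{thm:rank}. In the second case $\G$ contains all forests by Theorem~\ref{thm:forest}. Every graph of rank-width one is a vertex-minor of a tree~\cite{KO}, so Theorem~\ref{thm:dh} applies. The third case follows from Theorem~\ref{thm:grid} and Lemma~\ref{lem:circle}.
\end{proof}

In particular, the growth rate $n\log n$, which occurs for spanning trees of grids, does not occur for any vertex-minor-closed class. We do not know the exact exponent in the second case, even for rank-width one.

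\begin{thebibliography}{99}\small

\bibitem{AKPW} N.~Alon, R.~M. Karp, D.~Peleg, and D.~West. A graph-theoretic game and its application to the $k$-server problem. \emph{SIAM J. Comput.} 24, 1995.

\bibitem{BCEMN} G.~Borradaile, E.~W. Chambers, D.~Eppstein, W.~Maxwell, and A.~Nayyeri. Low-stretch spanning trees of graphs with bounded width. arXiv:2004.08375, 2020.

\bibitem{Bou87} A.~Bouchet. Isotropic systems. \emph{European J. Combin.} 8, 1987.

\bibitem{Bou88} A.~Bouchet. Graphic presentations of isotropic systems. \emph{J. Combin. Theory Ser. B} 45, 1988.

\bibitem{CDLP} A.~Cabello, L.~E. Danielsen, A.~J. L\'opez-Tarrida, and J.~R. Portillo. Optimal preparation of graph states. \emph{Phys. Rev. A} 83, 2011.

\bibitem{DJ} J.~Davies and A.~Jena. Preparing graph states forbidding a vertex-minor. Preprint, 2025.

\bibitem{Forest} \emph{Excluding a forest vertex-minor}. Preprint, arXiv:2612.13111, 2026.

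\bibitem{GKMW} J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan. The grid theorem for vertex-minors. \emph{J. Combin. Theory Ser. B} 158, 2023.

\bibitem{GNRS} A.~Gupta, I.~Newman, Y.~Rabinovich, and A.~Sinclair. Cuts, trees and $\ell_1$-embeddings of graphs. \emph{Combinatorica} 24, 2004.

\bibitem{KK} M.~M. Kant\'e and O.~Kwon. Linear rank-width of distance-hereditary graphs II. Vertex-minor obstructions. \emph{European J. Combin.} 74, 2018.

\bibitem{KKLS} B.~Kielak, D.~Kr\'al', A.~Lamaison, and X.~Shu. Fundamental cycles in grid graphs. arXiv:2604.17595, 2026.

\bibitem{KMY} S.~Kumabe, R.~Mori, and Y.~Yoshimura. Complexity of graph-state preparation by Clifford circuits. Preprint, 2024.

\bibitem{KO} O.~Kwon and S.~Oum. Graphs of small rank-width are pivot-minors of graphs of small tree-width. \emph{Discrete Appl. Math.} 168, 2014.

\bibitem{Leighton} F.~T. Leighton. New lower bound techniques for VLSI. \emph{Math. Systems Theory} 17, 1984.

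\bibitem{McC} R.~McCarty. Sparse representations of binary matroids. Blog post, 2024.

\bibitem{Muck} B.~Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.} 44, 1972.

\bibitem{Oum} S.~Oum. Rank-width and vertex-minors. \emph{J. Combin. Theory Ser. B} 95, 2005.

\bibitem{SGBRH} H.~Sharma, K.~Goodenough, J.~Borregaard, F.~Rozp\c{e}dek, and J.~Helsen. Minimising the number of edges in LC-equivalent graph states. Preprint, 2025.

\bibitem{Simon} I.~Simon. Factorization forests of finite height. \emph{Theoret. Comput. Sci.} 72, 1990.

\bibitem{SHG} G.~M. Sommers, D.~A. Huse, and M.~J. Gullans. Dynamically generated concatenated codes and their phase diagrams. Preprint, 2024.

\bibitem{VDD} M.~Van den Nest, J.~Dehaene, and B.~De~Moor. Graphical description of the action of local Clifford transformations on graph states. \emph{Phys. Rev. A} 69, 2004.

\end{thebibliography}
\end{document}
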